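\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\title{Superlinear Lower Bounds for Distances,\\ Determinants and Dimers on the Square Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dense distance graph of a planar graph with $N$ vertices and $k=O(\sqrt N)$ boundary vertices records all distances between boundary vertices. Mozes, Nussbaum and Weimann asked whether it can be computed in $o(N\log k)$ time. I show that in the comparison-addition model it cannot: the square grid requires $\Omega(N\log N)$ additions and subtractions, even with randomization and free comparisons. This matches the known upper bound. The same construction shows that the determinant of a matrix with the sparsity pattern of the grid, and the dimer partition function of the grid, require $\Omega(N\log N)$ multiplications and divisions in unrestricted arithmetic circuits over $\C$. All three results follow from a bound on the singular values of a family of nested lattice paths, which is proved using period integrals and subharmonicity.
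\end{abstract}

Fast algorithms for planar graphs usually cut the graph into pieces and summarize each piece by what can be seen from its boundary. For shortest paths the summary is the \textit{dense distance graph} of Fakcharoenphol and Rao (2006), the table of distances between boundary vertices. For a piece with $N$ vertices it can be computed in $O(N\log N)$ time (Klein, 2005). This logarithm is inherited by the algorithms that use the table. For example, applied to pieces of polylogarithmic size it contributes the factor $\log\log N$ in the minimum cut algorithm of Italiano et al.\ (2011).

Eisenstat and Klein (2013) showed that the logarithm is needed to list all changes in the shortest path tree as the source moves around the boundary. The table of distances contains less information than this list. Mozes, Nussbaum and Weimann (2014) therefore posed the problem of whether the table can be computed in $o(N\log k)$ time, where $k=O(\sqrt N)$ is the number of boundary vertices.

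This paper gives a negative answer in the comparison-addition model, the usual model for shortest paths with real weights (Theorem \ref{thm:dist}). The hard instances are square grids with all weights close to one. On these instances the shortest paths are known in advance. The difficulty lies entirely in adding up their lengths.

The proof has two parts. I first exhibit a family of lattice paths whose incidence matrix has a minor of size $2^{\Omega(N\log N)}$ (Proposition \ref{prop:main}). I then show that the paths are simultaneously the unique shortest paths for a single choice of weights. A determinant argument finishes the proof. Nearly all of the work is in the first part.

If weights are multiplied along paths instead of added, the same minor counts the solutions of a polynomial system. This leads to lower bounds that place no restriction on the arithmetic used. Multiplying $r$ bidiagonal $r\times r$ matrices takes $\Omega(r^2\log r)$ operations (Theorem \ref{thm:bidiag}). The determinant and the dimer partition function of the $N$-vertex grid take $\Omega(N\log N)$ operations (Theorem \ref{thm:det}). I know of no earlier unconditional superlinear bound for planar perfect matchings, or for determinants with $O(N)$ nonzero entries.

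Section \ref{sec:model} describes the models of computation. Section \ref{sec:paths} defines the paths and states the bound on their minors. Distances are treated in Section \ref{sec:main}, general circuits in Section \ref{sec:ext}, and determinants and dimers in Section \ref{sec:app}. Section \ref{sec:lit} reviews earlier work. The longer proofs are in the Appendix.

\section{The model}\label{sec:model}

The \textit{grid} $G_M$ has vertex set $\{0,\dots,M-1\}^2$, with edges between vertices at distance one. Throughout, $N=M^2$, logarithms are natural, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\medskip
\noindent\textbf{Algorithms for distances.} An algorithm starts from the edge weights and any real constants. It forms new values by $+,-,\times,\div$, and branches on the signs of values already formed. Each output must be one of the values formed. For a given run, let $s$ be the number of additions and subtractions, and $h$ the number of multiplications and divisions, including those by constants. Comparisons and discrete bookkeeping are free. The \textit{comparison-addition model} is the case $h=0$. A randomized algorithm is a probability distribution over deterministic ones.

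\medskip
\noindent\textbf{Arithmetic circuits.} For polynomials $f_1,\dots,f_p$ over $\C$, let $L(f_1,\dots,f_p)$ be the least number of multiplications and divisions needed to compute them, when linear combinations with arbitrary complex coefficients are free. A lower bound on $L$ is also a lower bound on circuit size over any subfield of $\C$.

\medskip
I use three classical results. For the last two see also B\"urgisser, Clausen and Shokrollahi (1997, Chapters 7 and 8).

\medskip
\noindent DETERMINANT BOUND (Morgenstern, 1973): If the rows of a matrix can be obtained from the unit vectors and the zero vector by $s$ additions and subtractions, then all its minors have modulus at most $2^s$.

\medskip
\noindent DEGREE BOUND (Strassen, 1973): Substitute affine functions of $e$ new variables into $f_1,\dots,f_p$, and set $e$ linear combinations of the results equal to constants. This system has at most $2^{L(f_1,\dots,f_p)}$ solutions at which its Jacobian is invertible.

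\medskip
\noindent DERIVATIVE INEQUALITY (Baur and Strassen, 1983): $L(\nabla f)\le 3L(f)$.

\medskip
It is convenient to measure all minors at once.

\begin{definition}
For a complex matrix $A$ with singular values $\sigma_1\ge\sigma_2\ge\cdots$, let
\[
\Phi(A)=\tfrac12\log\det(I+AA^*)=\tfrac12\sum_j\log(1+\sigma_j^2),
\qquad \vol(A)=\det(A^*A)^{1/2}.
\]
\end{definition}

The function $\Phi$ is non-negative, unitarily invariant, and additive over direct sums. By the Cauchy--Binet formula, $e^{2\Phi(A)}$ is the sum of the squared moduli of all minors of $A$, where the empty minor is $1$. So if $A$ is $p\times q$ and $\mu(A)$ is the largest modulus of a minor, then
\begin{equation}\label{eq:minor}
\log\mu(A)\le\Phi(A)\le\log\mu(A)+p+q.
\end{equation}
Any product of distinct terms of the sequence $(\sigma_j)$ is at most $e^{\Phi(A)}$, so also
\begin{equation}\label{eq:vol}
\vol(AB)\le e^{\Phi(A)}\vol(B).
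\end{equation}

\section{Nested paths}\label{sec:paths}

Consider a walk that takes $n$ steps and must go up on exactly $m$ of them. Let $\rho$ be a permutation of $\{1,\dots,n\}$, and suppose that going up on step $\tau$ costs $\rho(\tau)$. The cheapest walk goes up on the steps with $\rho(\tau)\le m$, so the optimal sets of steps are nested in $m$. The height gained after $\tau$ steps is
\[
X(m,\tau)=\#\{\tau'\le\tau:\rho(\tau')\le m\},\qquad 0\le m,\tau\le n.
\]

\begin{definition}
The \textbf{path matrix} $R(\rho)$ has rows $(x,m)$ and columns $(y,\tau)$, where $0\le x,y<2n$ and $0\le m,\tau\le n$. Its entry is $1$ if $y\equiv x+X(m,\tau)\pmod{2n}$, and $0$ otherwise.
\end{definition}

\begin{proposition}\label{prop:main}
For every perfect square $n$ there is a permutation $\rho$ such that
\[
\Phi(R(\rho))\ge \tfrac{3}{256}\,n^2\log n-O(n^2).
\]
\end{proposition}

The order of growth is best possible, by Hadamard's inequality and (\ref{eq:minor}).

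\subsection{Proposition \ref{prop:main} discussion}

The path matrix commutes with cyclic translation. A Fourier transform therefore shows that
\begin{equation}\label{eq:fourier}
\Phi(R(\rho))=\sum_{\zeta^{2n}=1}\Phi(R_\zeta(\rho)),\qquad
R_\zeta(\rho)=\big(\zeta^{X(m,\tau)}\big)_{0\le m,\tau\le n}.
\end{equation}
The determinant of $R_\zeta$ is of no use. Subtracting consecutive rows and reordering them gives a triangular matrix, so $|\det R_\zeta|=|\zeta-1|^n$ for every $\rho$. We have to show that many singular values are large, although their effect on the determinant is cancelled by others that are small.

To do so, take $n$ points in the plane, and let $\rho$ compare their order by $y$ with their order by $x+ty$, for a real number $t$. Then $R_\zeta$ converts the integrals of a certain multivalued function over real intervals into its integrals over horizontal lines. The latter integrals extend holomorphically to complex $t$. At $t=\ii$ the numbers $x+ty$ are well separated, and a suitably normalized determinant of the line integrals is at least $e^{-O(n)}$. By subharmonicity, its geometric mean over real $t$ is at least as large. But for real $t$ the points are crowded together, and the corresponding determinants of interval integrals are $n^{-\Omega(n)}$. The matrix $R_\zeta$ must account for the difference.

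\section{Main result: boundary distances}\label{sec:main}

\begin{theorem}\label{thm:dist}
There is a constant $c>0$ with the following property. For every sufficiently large $M$ there is a non-empty open set $U$ of positive edge weights on $G_M$ such that, for every algorithm and almost every $w\in U$, a run on $w$ that correctly outputs the distances from the left side of $G_M$ to the right side satisfies
\[
s+h\log N\ge cN\log N.
\]
In particular, computing the dense distance graph of $G_M$ takes $\Theta(N\log N)$ time in the comparison-addition model.
\end{theorem}

\begin{proof}
The upper bound is due to Klein (2005). For the lower bound let $n$ be the largest square with $4n+2\le M$, so that $n^2=\Theta(N)$. Take $\rho$ from Proposition \ref{prop:main}.

\medskip
\noindent\textit{Part 1: the weights.} Call $a+b$ the \textit{level} of the vertex $(a,b)$. Give horizontal edges weight $1$. For $1\le\tau\le n$, give the vertical edges between levels $3n+\tau-1$ and $3n+\tau$ weight $1+\varepsilon\rho(\tau)$. Give all other vertical edges weight $1+\varepsilon(n+1)$. Here $0<\varepsilon<1/(2M(n+1))$.

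Fix $0\le x<2n$ and $0\le m\le n$, and consider paths from $(0,x)$ to $(M-1,x+m)$. By the choice of $\varepsilon$, a shortest path has as few edges as possible, so it moves only right and up. Such a path visits each of the levels $3n,\dots,4n+1$ once, and may choose any $m$ of its steps to be vertical. Hence there is a unique shortest path, and at level $3n+\tau$ it is in row $x+X(m,\tau)$.

These $2n(n+1)$ paths remain shortest on an open neighborhood $U$ of the weights. On $U$ their lengths are $Aw$, where $A$ is their path-edge incidence matrix.

Define a $0$--$1$ matrix $B$ as follows. Its column $(y,\tau)$ marks the edges that go right or up from a vertex at level $3n+\tau$ whose row is less than $3n$ and congruent to $y$ modulo $2n$. Then $AB=R(\rho)$. The columns of $B$ have disjoint supports of size at most four, so $\|B\|\le2$. Thus $\sigma_j(R(\rho))\le2\sigma_j(A)$ for all $j$, and
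\begin{equation}\label{eq:A}
\Phi(A)\ge\Phi(R(\rho))-O(N)=\Omega(N\log N).
\end{equation}

\noindent\textit{Part 2: counting operations.} A deterministic algorithm has countably many terminating sequences of branch outcomes. It suffices to consider a sequence which is followed, with correct output, on a subset of $U$ of positive measure. Along this sequence the outputs are fixed rational functions of $w$. Those corresponding to our paths agree with $Aw$ on a set of positive measure, and hence identically.

Take the gradients of all the values formed, at one point of this set. Inputs have unit vectors as gradients, and constants have gradient zero. An addition or subtraction adds or subtracts two earlier gradients. Let $A_0$ be the matrix obtained in place of $A$ if the gradient of the result of each multiplication and division is replaced by zero. The rows of $A-A_0$ lie in the span of the $h$ gradients that were replaced, so $A-A_0$ has rank at most $h$. It follows that $\sigma_{j+h}(A)\le\sigma_j(A_0)$ for all $j$. Also $\sigma_1(A)=O(N)$. By the Determinant Bound and (\ref{eq:minor}),
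\[
\Phi(A)\le\Phi(A_0)+O(h\log N)\le s\log2+O(N)+O(h\log N).
\]
Together with (\ref{eq:A}), this proves the theorem.
\end{proof}

\subsection{Theorem \ref{thm:dist} discussion}

Randomization does not help, even if errors are allowed. By Fubini's theorem, for almost every $w\in U$ a randomized algorithm has probability zero of being correct while violating the bound.

The proof is unchanged if all edges are directed to the right and up. In that case the table of boundary distances is the DIST table of sequence alignment. So the $O(M^2\log M)$ bound for computing it (Apostolico et al., 1990; Schmidt, 1998) is optimal in the comparison-addition model when edge weights are arbitrary reals.

The theorem has two limits. First, it concerns $k=\Theta(\sqrt N)$ boundary vertices. This is the size provided by the planar separator theorem, and it suffices to rule out a general $o(N\log k)$ algorithm. For much smaller $k$ the construction gives only $\Omega(k^2\log k)$. Second, it does not exclude a linear-time algorithm that makes $\Omega(N)$ real multiplications or divisions. The results of the next two sections have no restriction of this second kind.

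\section{Extension: unrestricted circuits}\label{sec:ext}

\begin{theorem}\label{thm:bidiag}
The entries of the product of $r$ lower bidiagonal $r\times r$ matrices with indeterminate entries have complexity $L=\Omega(r^2\log r)$.
\end{theorem}

Note that there are only $O(r^2)$ inputs and outputs. To prove the theorem, let $n$ be a square and take $\rho$ from Proposition \ref{prop:main}. Introduce a variable $w_{y,\tau}$ for each column of $R(\rho)$. Index the coordinates of $\C^{3n}$ by $0,\dots,3n-1$. Let $Z$ be the matrix with ones in the positions $(x+1,x)$ and zeros elsewhere. Let $W_\tau$ be the diagonal matrix whose entry at $x$ is $w_{x\bmod 2n,\,\tau}$. For $\varepsilon\in\C$ define
\begin{equation}\label{eq:Y}
Y=W_n(I+\varepsilon^{\rho(n)}Z)\cdots W_1(I+\varepsilon^{\rho(1)}Z)\,W_0 .
\end{equation}

\begin{lemma}\label{lem:solutions}
For large $n$ and small $\varepsilon\ne0$, one can set some of the variables to $1$ and some entries of $Y$ equal to constants, so as to obtain a square system with $2^{\Omega(n^2\log n)}$ solutions at which the Jacobian is invertible.
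\end{lemma}

\begin{proof}
Let $0\le x<2n$ and $0\le m\le n$. The entry $Y_{x+m,x}$ is a sum over the ways of choosing $Z$ from $m$ of the factors. The lowest power of $\varepsilon$ comes from the factors with $\rho(\tau)\le m$, and from no other choice. Therefore
\begin{equation}\label{eq:lead}
\varepsilon^{-m(m+1)/2}\,Y_{x+m,x}=\prod_{\tau=0}^n w_{(x+X(m,\tau))\bmod 2n,\,\tau}+\varepsilon\,Q_{x,m}(\varepsilon,w)
\end{equation}
for a polynomial $Q_{x,m}$. The exponent vector of the displayed monomial is row $(x,m)$ of $R(\rho)$.

By Proposition \ref{prop:main} and (\ref{eq:minor}), $R(\rho)$ has a square submatrix $R'$ with $|\det R'|=2^{\Omega(n^2\log n)}$. Set the variables outside the columns of $R'$ to $1$. For each row of $R'$, set the right side of (\ref{eq:lead}) equal to $1$.

At $\varepsilon=0$ this is a monomial system with exponent matrix $R'$. By the Smith normal form it has exactly $|\det R'|$ solutions with non-zero coordinates. At each of them the Jacobian is $R'$ times an invertible diagonal matrix. By the implicit function theorem these solutions persist, remain distinct, and keep an invertible Jacobian for all small $\varepsilon$.
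\end{proof}

For fixed $\varepsilon$, $Y$ is a product of $n+1$ bidiagonal matrices whose entries are linear in $w$. Theorem \ref{thm:bidiag} follows from Lemma \ref{lem:solutions} and the Degree Bound, on taking the largest square $n$ with $3n\le r$ and padding with identity matrices.

\section{Applications}\label{sec:app}

Let $\mathrm{Det}_M$ be the determinant of the $N\times N$ matrix, indexed by the vertices of $G_M$, that has a separate indeterminate in position $(u,v)$ when $u$ and $v$ are equal or adjacent, and zeros elsewhere. This is the pattern of the five-point finite difference scheme. For even $M$, let
\[
\mathrm{Dimer}_M=\sum_{\substack{\text{perfect matchings}\\ F\text{ of }G_M}}\ \prod_{e\in F}w_e .
\]
Both polynomials have $O(N)$ variables.

\begin{theorem}\label{thm:det}
$L(\mathrm{Det}_M)=\Omega(N\log N)$, and for even $M$, $L(\mathrm{Dimer}_M)=\Omega(N\log N)$.
\end{theorem}

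The proof draws the product (\ref{eq:Y}) in the grid, follows it by a matrix $C$ of new variables, and feeds the outputs back to the inputs. The derivatives with respect to $C$ at $C=0$ then include the entries of $Y$, up to sign.

Theorem \ref{thm:det} does not give a new lower bound for dense determinants or for matrix multiplication. Nested dissection (Lipton, Rose and Tarjan, 1979) performs dense operations at $\Theta(\log N)$ scales. Even if each dense operation had cost linear in its number of entries, that method would spend order $N$ operations at each scale.

\section{Related Literature}\label{sec:lit}

The closest earlier lower bound for distances is that of Eisenstat and Klein (2013), which counts the comparisons needed to identify all pivots in the multiple-source shortest path problem. Mozes, Nussbaum and Weimann (2014) compute the dense distance graph in $O(N\log k)$ time. They point out that this task does not require the pivots, and leave its complexity open. Theorem \ref{thm:dist} counts additions instead. The use of singular values to tolerate a limited number of other operations is due to Chazelle (1998).

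Planar perfect matchings can be counted by Pfaffians (Kasteleyn, 1961). Curticapean and Wang (2026) reduce the generic $r\times r$ determinant to weighted perfect matchings in a grid of side $O(r)$. This rules out $O(N^{\omega/2-\epsilon})$ operations, where $\omega$ is the exponent of the determinant. Their bound is stronger than Theorem \ref{thm:det} if $\omega>2$, but gives nothing superlinear if $\omega=2$. Theorem \ref{thm:det} holds in either case. Superlinear bounds for the permanent have recently been obtained from the Degree Bound; see Guo (2026) and the work of OpenAI on which it builds. The deformation to a monomial system in Lemma \ref{lem:solutions} is the idea behind polyhedral homotopies (Huber and Sturmfels, 1995).

Lattice paths defined by an ordering of the levels appear in the construction of consistent digital line segments by Christ, P\'alv\"olgyi and Stojakovi\'c (2012). The ingredients of the proof of Proposition \ref{prop:main} come from elsewhere. The integrals and their Hermitian form are those studied by Deligne and Mostow (1986). Bounding the growth of matrices from below by subharmonicity goes back to Herman (1983). The growth found here is a finite analogue of the positivity of sums of Lyapunov exponents in Teichm\"uller dynamics (Forni, 2002; Eskin, Kontsevich and Zorich, 2011), though no result of that theory is used. Lemma \ref{lem:onsager} is the logarithmic version of an inequality of Onsager (1939).

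\appendix
\section{Appendix: Omitted Proofs}

\subsection{Proof of Proposition \ref{prop:main}}

Write $n=\kappa^2$. We may assume that $n$ is large. Rotate the array $\{1,\dots,\kappa\}^2$ about the origin so that its points have distinct heights. Label them $(x_\nu,y_\nu)$, $\nu=1,\dots,n$, and choose numbers $\eta_m$ so that
\[
\eta_0<y_1<\eta_1<\dots<y_n<\eta_n .
\]
For $t\in\C$ let
\[
z_\nu=z_\nu(t)=x_\nu+ty_\nu,\qquad \Delta(t)=\prod_{\nu<\nu'}(z_\nu-z_{\nu'}).
\]
The polynomial $\Delta$ has only real zeros. For real $t$ with $\Delta(t)\neq0$, let $\rho_t(\tau)$ be the label of the $\tau$th smallest of the numbers $z_\nu(t)$. Write $\E$ for expectation over real $t$ with the Cauchy density $1/(\pi(1+t^2))$.

Fix an integer $d$ such that
\[
\alpha=\frac{d+3/2}{n}\in\left[\frac14,\frac12\right],\qquad\text{and let }\zeta=e^{2\pi\ii\alpha}.
\]
Then $\zeta^n=-1$, $|1-\zeta|\ge\sqrt2$, and $2\le n/d\le5$. I will show that
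\begin{equation}\label{eq:goal}
\E\,\Phi(R_\zeta(\rho_t))\ge\frac{\alpha(1-\alpha)}4\,n\log n-O(n).
\end{equation}
There are at least $n/4-1$ choices of $d$. They give distinct $2n$th roots of unity, and $\alpha(1-\alpha)\ge3/16$ for each. Summing (\ref{eq:goal}) and using (\ref{eq:fourier}) shows that some $\rho_t$ satisfies the proposition.

For $\im t>0$ define an $(n+1)\times d$ matrix $\Lambda(t)$ by
\begin{equation}\label{eq:Lambda}
\Lambda_{m,j}(t)=\int_{-\infty}^{\infty}(x+t\eta_m)^j\prod_{\nu=1}^n(x+t\eta_m-z_\nu)^{-\alpha}\,dx,
\end{equation}
for $0\le m\le n$ and $0\le j<d$. Powers are principal branches. None of the factors in the product is real, and the integrand decays at least as fast as $|x|^{-5/2}$. So $\Lambda$ is holomorphic in the upper half-plane. For $u\in\C^d$ define also
\[
\mathcal I_t(u)=|\Delta(t)|^{\alpha^2}\prod_{j<l}|u_j-u_l|\ \prod_{j,\nu}|u_j-z_\nu|^{-\alpha}.
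\]

\subsubsection{A lower bound at $t=\ii$}

\begin{lemma}\label{lem:lower}
$|\Delta(\ii)|^{\alpha^2}\vol\Lambda(\ii)\ge e^{-O(n)}$.
\end{lemma}

\begin{proof}
Here the $z_\nu=x_\nu+\ii y_\nu$ are the points of the rotated array. For a polynomial $p$ of degree less than $d$, let
\[
f(z)=p(z)\prod_\nu(z-z_\nu)^{-\alpha},\qquad \lambda_m=\int_{-\infty}^\infty f(x+\ii\eta_m)\,dx.
\]
Thus $\lambda$ is $\Lambda(\ii)$ applied to the coefficient vector of $p$.

\medskip
\noindent\textit{Claim 1.} $\int_\C|f|^2\le O(1)\sum_m|\lambda_m|^2$, where the integral is with respect to area.

The lines $y=y_\nu$ cut the plane into open strips, two of which are half-planes. On each of them $f$ is holomorphic, with primitive $F(z)=\int_{-\infty}^0f(z+x)\,dx$. By Cauchy's theorem, the integral of $f$ over a horizontal line depends only on the strip. Let
\[
K(y)=\im\int\overline{F(x+\ii y)}\,f(x+\ii y)\,dx=\im\iint_{x'<x}\overline{f(x'+\ii y)}\,f(x+\ii y)\,dx'\,dx.
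\]
We have $\partial_y\overline F=-\ii\overline f$ and $\partial_yf=\ii f'$. Integration by parts therefore gives $K'(y)=-2\int|f(x+\ii y)|^2dx$ within each strip. Also $|K(y)|\le(\int|f(x+\ii y)|\,dx)^2$, which tends to $0$ as $|y|\to\infty$.

As $y$ tends to $y_m$ from below and from above, $f(\cdot+\ii y)$ has limits $f_-$ and $f_+$ in $L^1$, because $\alpha<1$. They agree to the right of $x_m$, and $f_+=\bar\zeta f_-$ to the left. Let $a_m$ and $b_m$ be the integrals of $f_-$ to the left and right of $x_m$. Then
\[
\lambda_{m-1}=a_m+b_m,\qquad\lambda_m=\bar\zeta a_m+b_m.
\]
Since $|1-\zeta|\ge\sqrt2$, both $|a_m|$ and $|b_m|$ are $O(|\lambda_{m-1}|+|\lambda_m|)$. By the double integral formula, $K$ jumps by $\im((\zeta-1)\overline{a_m}b_m)$ at $y_m$. The total change of $K$ is zero, so the jumps sum to $2\int_\C|f|^2$. This proves Claim 1.

\medskip
Let $H$ be the Gram matrix of $1,z,\dots,z^{d-1}$ for the weight $\prod_\nu|z-z_\nu|^{-2\alpha}$ on $\C$. Claim 1 is an inequality between positive Hermitian forms, so $\det H\le e^{O(n)}(\vol\Lambda(\ii))^2$. By the integral form of the Cauchy--Binet formula and the Vandermonde identity,
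\[
|\Delta(\ii)|^{2\alpha^2}\det H=\frac1{d!}\int_{\C^d}\mathcal I_\ii(u)^2.
\]

\noindent\textit{Claim 2.} The right side is at least $e^{-O(n)}$.

Take the open discs of radius $1/2$ about the $z_\nu$. List them row by row, alternating direction, so that consecutive centers are at distance one. Going through the list in order, divide their union into $d$ sets $V_1,\dots,V_d$ of equal area. This area is $\pi n/(4d)>1$. Each $V_j$ meets at most six consecutive discs, so its diameter is at most $6$.

Let the $u_j$ be independent and uniform on the $V_j$, and write $\langle\cdot\rangle$ for their expectation. The $d!$ permuted copies of $V_1\times\dots\times V_d$ are disjoint. By Jensen's inequality,
\[
\frac1{d!}\int_{\C^d}\mathcal I_\ii^2\ \ge\ \langle\mathcal I_\ii^2\rangle\ \ge\ \exp\big(2\langle\log\mathcal I_\ii\rangle\big).
\]
Put $\beta=d/n$ and $\Gamma=\log|\Delta(\ii)|$. All distances between the $z_\nu$ are at least one, so $\Gamma\ge0$. The sum of the laws of the $u_j$ is $\beta$ times the sum of the uniform laws on the discs. The mean of $\log|u-z|$ for $u$ in a disc not containing $z$ equals its value at the center. The mean of $\log|u-u'|$ within one disc, and that of $\log|u-z_\nu|$ within the disc about $z_\nu$, are absolute constants. Hence
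\[
\Big\langle\sum_{j,\nu}\log|u_j-z_\nu|\Big\rangle=2\beta\Gamma+O(n),\qquad
\Big\langle\sum_{j<l}\log|u_j-u_l|\Big\rangle\ge\beta^2\Gamma-O(n).
\]
For the second estimate, integrate $\frac12\log|u-u'|$ against the sum of the laws in both variables, and remove the $d$ terms with $j=l$, each of which is at most $\frac12\log6$. Altogether,
\[
\langle\log\mathcal I_\ii\rangle\ge(\alpha-\beta)^2\Gamma-O(n)\ge-O(n).
\]
This proves Claim 2, and the lemma.
\end{proof}

\subsubsection{An upper bound for real $t$}

\begin{lemma}\label{lem:onsager}
Consider finitely many discs with centers $c_a$, radii $r_a>0$ and disjoint interiors, all contained in a disc of radius $r$. For real numbers $q_a$ with sum $Q$,
\[
\prod_{a<b}|c_a-c_b|^{q_aq_b}\le r^{Q^2/2}\prod_ar_a^{-q_a^2/2}.
\]
\end{lemma}

\begin{proof}
Spread mass $q_a$ uniformly over the boundary of disc $a$, and mass $-Q$ over the boundary of the large disc. A compactly supported signed measure $\gamma$ of finite logarithmic energy and total mass zero satisfies $\iint\log|z-z'|\,d\gamma\,d\gamma\le0$ (Saff and Totik, 1997, Lemma I.1.8). For our measure, the mean value property shows that the integral equals
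\[
2\sum_{a<b}q_aq_b\log|c_a-c_b|+\sum_aq_a^2\log r_a-Q^2\log r.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
For real $t$ with $\Delta(t)\ne0$, the limit $\Lambda(t)=\lim_{\varepsilon\downarrow0}\Lambda(t+\ii\varepsilon)$ exists. Moreover,
\[
\E\log\big(|\Delta(t)|^{\alpha^2}\vol\Lambda(t)\big)\le\E\,\Phi(R_\zeta(\rho_t))-\frac{\alpha(1-\alpha)}4\,n\log n+O(n).
\]
\end{lemma}

\begin{proof}
The $z_\nu$ are now distinct real numbers. They cut the line into intervals $J_0,\dots,J_n$, numbered from left to right. Let $S$ be the $(n+1)\times d$ matrix with entries
\[
S_{\tau,j}=e^{\pi\ii\alpha(n-\tau)}\int_{J_\tau}\xi^j\prod_\nu|\xi-z_\nu|^{-\alpha}\,d\xi .
\]

\noindent\textit{Part 1: factoring $\Lambda(t)$.} Evaluate (\ref{eq:Lambda}) at $t+\ii\varepsilon$ and substitute $\xi=x+t\eta_m$. The $\nu$th factor is $(\xi-z_\nu(t)+\ii\varepsilon(\eta_m-y_\nu))^{-\alpha}$. Its modulus is at most $|\xi-z_\nu(t)|^{-\alpha}$, so dominated convergence applies. Its limiting phase is $1$ if $z_\nu<\xi$. If $z_\nu>\xi$, the phase is $e^{-\pi\ii\alpha}$ for $\nu\le m$ and $e^{\pi\ii\alpha}$ for $\nu>m$.

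There are $n-\tau$ points to the right of $J_\tau$. Of these, $m-X(m,\tau)$ have label at most $m$, where $X$ is defined by $\rho_t$. Therefore
\begin{equation}\label{eq:factor}
\Lambda_{m,j}(t)=\zeta^{-m}\sum_{\tau=0}^n\zeta^{X(m,\tau)}S_{\tau,j}.
\end{equation}

Rows $0$ and $n$ of $\Lambda$ vanish. Indeed, for $\im t>0$ and $m=0$ the integrand of (\ref{eq:Lambda}) extends holomorphically to $\im x\le0$, where the contour can be closed. For $m=n$ use $\im x\ge0$. So by (\ref{eq:factor}) the rows $S_\tau$ of $S$ satisfy $\sum_\tau S_\tau=\sum_\tau\zeta^\tau S_\tau=0$. Since $\zeta^n=-1$,
\[
S_0=-\frac12\sum_{\tau=1}^{n-1}(1+\zeta^\tau)S_\tau,\qquad S_n=-\frac12\sum_{\tau=1}^{n-1}(1-\zeta^\tau)S_\tau.
\]
Thus $S=BS^\circ$, where $S^\circ$ consists of rows $1,\dots,n-1$ of $S$, and $B$ is an identity matrix with two extra rows whose entries have modulus at most one. The minors of $B$ have modulus at most two, so $\Phi(B)=O(n)$. By (\ref{eq:vol}) and (\ref{eq:factor}),
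\begin{equation}\label{eq:volume}
\log\vol\Lambda(t)\le\Phi(R_\zeta(\rho_t))+\log\vol S^\circ+O(n).
\end{equation}

\noindent\textit{Part 2: bounding the minors of $S^\circ$.} Let $b=2\kappa(1+|t|)$, so that all the $z_\nu$ lie in $[-b,b]$. Let $g_\nu$ be the distance from $z_\nu$ to the nearest other $z_{\nu'}$. Take a $d\times d$ minor of $S^\circ$, with rows $\tau_1,\dots,\tau_d$. By the Vandermonde identity, its modulus times $|\Delta(t)|^{\alpha^2}$ is at most the integral of $\mathcal I_t$ over $J_{\tau_1}\times\dots\times J_{\tau_d}$.

Let $\ell_j$ be the length of $J_{\tau_j}$. Write the distance from $u_j\in J_{\tau_j}$ to the nearer endpoint as $v_j\ell_j$, where $0<v_j\le1/2$. Apply Lemma \ref{lem:onsager} with the following charges and radii.
\begin{itemize}
\item At $u_j$, take charge $1$ and radius $v_j\ell_j/2$.
\item At $z_\nu$, take charge $-\alpha$ and radius $(g_\nu/2)\prod_jv_j$. The product is over the at most two $j$ for which $z_\nu$ is an endpoint of $J_{\tau_j}$.
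\end{itemize}
Each radius is at most half the distance from its center to any other center, so the discs have disjoint interiors. They lie in the disc of radius $2b$ about $0$. The total charge is $d-\alpha n=-3/2$. Each $v_j$ occurs in the radii of two of the $z_\nu$, so
\[
\mathcal I_t(u)\le e^{O(n)}(2b)^{9/8}\prod_\nu g_\nu^{-\alpha^2/2}\prod_j\ell_j^{-1/2}v_j^{-1/2-\alpha^2}.
\]
Since $\alpha^2\le1/4$, the integral of $v_j^{-1/2-\alpha^2}$ over $J_{\tau_j}$ is at most $8\ell_j$. Since $\sum_j\ell_j\le2b$, we have $\prod_j\ell_j\le(2b/d)^d$. There are at most $2^n$ minors, and so
\begin{equation}\label{eq:S}
|\Delta(t)|^{\alpha^2}\vol S^\circ\le e^{O(n)}(2b)^{9/8}\left(\frac{2b}d\right)^{d/2}\prod_\nu g_\nu^{-\alpha^2/2}.
\end{equation}

\noindent\textit{Part 3: averaging over $t$.} We have $\E\log b=\log\kappa+O(1)$ and $\log d=2\log\kappa+O(1)$. The line spanned by $(1,t)$ has a uniformly random direction, and $(1,t)$ has length at least one. So if two points of the array are at distance $r$, the probability that their values of $x+ty$ differ by at most $\varepsilon$ is at most $\varepsilon/r$.

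At most $8j$ points of the unrotated array lie at sup-norm distance $j$ from a given point. Summing over $j\le\kappa$ gives $\Pr(g_\nu\le\varepsilon)\le8\kappa\varepsilon$. It follows that $\E\log(1/g_\nu)\le\log(8\kappa)+1$. The expected logarithm of the right side of (\ref{eq:S}) is therefore at most
\[
-\frac d2\log\kappa+\frac{\alpha^2n}2\log\kappa+O(n)=-\frac{\alpha(1-\alpha)}4\,n\log n+O(n).
\]
Combining this with (\ref{eq:volume}) proves the lemma.
\end{proof}

\subsubsection{Comparing the two bounds}

By Lemma \ref{lem:lower} and the Cauchy--Binet formula, there is a $d\times d$ minor $D(t)$ of $\Lambda(t)$ with
\begin{equation}\label{eq:D}
\log|D(\ii)|+\alpha^2\log|\Delta(\ii)|\ge-O(n).
\end{equation}

I first check that $D$ grows at most polynomially near infinity and near the zeros of $\Delta$. In this paragraph only, $K$ denotes constants that may depend on $n$, the points and the $\eta_m$. Let $\delta=\min_{\nu\ne\nu'}|z_\nu-z_{\nu'}|$. On $|x|\ge K(1+|t|)$ the integrand of (\ref{eq:Lambda}) is at most $K|x|^{-5/2}$ in modulus. For any $x$, at most one $z_\nu$ is at distance less than $\delta/2$ from $x+t\eta_m$. So on the remaining interval the modulus is at most
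\[
K(1+|t|)^d\,\delta^{-\alpha(n-1)}\sum_\nu\big|x+\operatorname{Re}(t\eta_m-z_\nu)\big|^{-\alpha},
\]
which is integrable. Also $1/\delta\le K(1+|t|)^K/|\Delta(t)|$. Hence there are positive integers $e_1,e_2$ such that
\[
G(t)=D(t)\,\Delta(t)^{e_1}(t+\ii)^{-e_2}
\]
is bounded on the upper half-plane.

A bounded holomorphic function on the upper half-plane satisfies the Poisson--Jensen inequality $\log|G(\ii)|\le\E\log|G(t)|$, where the right side uses its boundary values. Furthermore, $\E\log|t-a|=\log|\ii-a|$ whenever $\im a\le0$. Applying this identity to $t+\ii$ and to the linear factors of $\Delta$ gives
\[
\log|D(\ii)|+\alpha^2\log|\Delta(\ii)|\le\E\log\big(|\Delta(t)|^{\alpha^2}|D(t)|\big).
\]
Finally, $|D(t)|\le\vol\Lambda(t)$. So (\ref{eq:D}) and Lemma \ref{lem:upper} imply (\ref{eq:goal}). \qed

\subsection{Proof of Theorem \ref{thm:det}}

Think of the coordinates of a vector as values carried by parallel wires. A \textit{stage} is a linear map of one of two kinds. A \textit{diagonal stage} multiplies each wire by a coefficient. A \textit{shear stage} takes disjoint pairs of adjacent wires, and in each pair adds a multiple of one wire to the other. All coefficients below are affine functions of the variables. Fix $\varepsilon$ as in Lemma \ref{lem:solutions}.

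\medskip
\noindent\textit{Part 1: a product of $O(n)$ stages.} Put a spare wire after each of the $3n$ wires on which $Y$ acts. To multiply by $I+\varepsilon^{\rho(\tau)}Z$, first set the spare wires to zero. Then add $\varepsilon^{\rho(\tau)}$ times each main wire to the spare after it, and add each spare to the main wire after it, if there is one. Thus $Y$ is a submatrix of a product $\widetilde Y$ of $O(n)$ stages on $r=6n$ wires.

Now append $r$ more wires and set them to zero. Let $C$ be an $r\times r$ matrix of new variables. On two adjacent wires, the exchange $(a,b)\mapsto(b+ca,a)$ takes four stages, as in the usual way of crossing wires by additions:
\[
b\leftarrow b+(c-1)a,\qquad a\leftarrow a+b,\qquad b\leftarrow b-a,\qquad b\leftarrow-b.
\]
Use such exchanges to move the first $r$ values past the last $r$. The $l$th value of the first group meets the $j$th value of the second in round $r-l+j$, on wires $l+j-1$ and $l+j$, with coefficient $c=C_{jl}$. The pairs used in one round are disjoint, and there are $2r-1$ rounds. We obtain $T=O(n)$ stages on $q=2r$ wires, with product
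\[
P=\begin{pmatrix}C\widetilde Y&0\\ \widetilde Y&0\end{pmatrix}.
\]
In particular $\det(I\pm P)=\det(I\pm C\widetilde Y)$, and
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial C_{jl}}\det(I\pm P)\Big|_{C=0}=\pm\widetilde Y_{lj}.
\end{equation}

\noindent\textit{Part 2: drawing the stages in the grid.} For $j=1,\dots,q$, orient the boundary of the rectangle
\[
[\,j,\ 2q+T+2-j\,]\times[\,2j,\ 4q+1-2j\,]
\]
counterclockwise. These cycles are nested and disjoint. The bottom side of the $j$th represents wire $j$.

Draw stage $\tau$ at column $q+\tau$. For a diagonal stage, put its coefficients on the horizontal arcs of the wires that leave this column. For a shear stage, join each of its pairs by a directed vertical path of two arcs, and put the coefficient on one of them. All other arcs of the drawing have weight one. Let $A$ be the weighted adjacency matrix of this digraph. Unused grid vertices are isolated.

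The upward ray from $(q+\frac12,2q+\frac12)$ crosses exactly $q$ arcs, one on the top side of each rectangle, all directed to the left. Deleting them leaves an acyclic digraph. In that digraph, the total weights of paths from the heads of these arcs to their tails are the entries of $P$. The matrix determinant lemma therefore gives
\[
\det(I-A)=\det(I-P).
\]
Every directed cycle crosses the ray. A simple cycle crosses it exactly once, because a simple closed curve has winding number at most one in modulus.

Now $\per(I+A)$ is the total weight of all families of vertex-disjoint directed cycles. The determinant $\det(I-A)$ is the same sum with a factor $-1$ for each cycle. Negating the $q$ arcs on the ray cancels these factors and replaces $P$ by $-P$. Hence
\[
\per(I+A)=\det(I+P).
\]

\noindent\textit{Part 3: the two polynomials.} If the drawing fits in $G_M$, then $\det(I-A)$ is an affine substitution of $\mathrm{Det}_M$.

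For $\mathrm{Dimer}_M$, color a vertex black if its coordinate sum is even, and white otherwise. Represent the vertex $(a,b)$ of the drawing by the domino $\{(2a,b),(2a+1,b)\}$. These dominoes tile $G_M$; give the edge inside each of them weight one. The white vertex of domino $(a,b)$ is adjacent to the black vertices of dominoes $(a,b\pm1)$. It is also adjacent to the black vertex of domino $(a+1,b)$ if $b$ is even, and of domino $(a-1,b)$ if $b$ is odd.

In our drawing, rightward arcs lie in even rows and leftward arcs in odd rows. So each arc corresponds to its own edge of $G_M$, which joins the white vertex of its tail to the black vertex of its head. Give that edge the weight of the arc, and give the remaining edges weight zero. The weighted white-to-black adjacency matrix is then $I+A$, and $\mathrm{Dimer}_M$ becomes $\per(I+A)$.

The drawing has side $O(n)$, so in both cases we can take a square $n=\Theta(M)$. Let $f$ be either polynomial. By (\ref{eq:derivative}) and the chain rule, each entry of $Y$ is a linear combination of the components of $\nabla f$ after one fixed affine substitution. Lemma \ref{lem:solutions}, the Degree Bound and the Derivative Inequality give
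\[
3L(f)\ge L(\nabla f)=\Omega(n^2\log n)=\Omega(N\log N).
\]
This completes the proof. \qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Apostolico, A., M. J. Atallah, L. L. Larmore and S. McFaddin (1990). Efficient parallel algorithms for string editing and related problems. \textit{SIAM J. Comput.} 19.

Baur, W. and V. Strassen (1983). The complexity of partial derivatives. \textit{Theoret. Comput. Sci.} 22.

B\"urgisser, P., M. Clausen and M. A. Shokrollahi (1997). \textit{Algebraic Complexity Theory}. Springer.

Chazelle, B. (1998). A spectral approach to lower bounds with applications to geometric searching. \textit{SIAM J. Comput.} 27.

Christ, T., D. P\'alv\"olgyi and M. Stojakovi\'c (2012). Consistent digital line segments. \textit{Discrete Comput. Geom.} 47.

Curticapean, R. and J. Wang (2026). Planar perfect matching counting is as hard as determinants. arXiv:2606.03975.

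Deligne, P. and G. D. Mostow (1986). Monodromy of hypergeometric functions and non-lattice integral monodromy. \textit{Publ. Math. IH\'ES} 63.

Eisenstat, D. and P. N. Klein (2013). Linear-time algorithms for max flow and multiple-source shortest paths in unit-weight planar graphs. \textit{Proc. STOC}.

Eskin, A., M. Kontsevich and A. Zorich (2011). Lyapunov spectrum of square-tiled cyclic covers. \textit{J. Mod. Dyn.} 5.

Fakcharoenphol, J. and S. Rao (2006). Planar graphs, negative weight edges, shortest paths, and near linear time. \textit{J. Comput. System Sci.} 72.

Forni, G. (2002). Deviation of ergodic averages for area-preserving flows on surfaces of higher genus. \textit{Ann. of Math.} 155.

Guo, J. (2026). An $n^2\log\log n$ lower bound for permanent circuits with valid division. arXiv:2609.29568.

Herman, M. R. (1983). Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. \textit{Comment. Math. Helv.} 58.

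Huber, B. and B. Sturmfels (1995). A polyhedral method for solving sparse polynomial systems. \textit{Math. Comp.} 64.

Italiano, G. F., Y. Nussbaum, P. Sankowski and C. Wulff-Nilsen (2011). Improved algorithms for min cut and max flow in undirected planar graphs. \textit{Proc. STOC}.

Kasteleyn, P. W. (1961). The statistics of dimers on a lattice. \textit{Physica} 27.

Klein, P. N. (2005). Multiple-source shortest paths in planar graphs. \textit{Proc. SODA}.

Lipton, R. J., D. J. Rose and R. E. Tarjan (1979). Generalized nested dissection. \textit{SIAM J. Numer. Anal.} 16.

Morgenstern, J. (1973). Note on a lower bound of the linear complexity of the fast Fourier transform. \textit{J. ACM} 20.

Mozes, S., Y. Nussbaum and O. Weimann (2014). Faster shortest paths in dense distance graphs, with applications. arXiv:1404.0977.

Onsager, L. (1939). Electrostatic interaction of molecules. \textit{J. Phys. Chem.} 43.

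Saff, E. B. and V. Totik (1997). \textit{Logarithmic Potentials with External Fields}. Springer.

Schmidt, J. P. (1998). All highest scoring paths in weighted grid graphs and their application to finding all approximate repeats in strings. \textit{SIAM J. Comput.} 27.

Strassen, V. (1973). Die Berechnungskomplexit\"at von elementarsymmetrischen Funktionen und von Interpolationskoeffizienten. \textit{Numer. Math.} 20.

\endgroup
\end{document}
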